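\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Elax}{\mathcal{E}^{\mathrm{lax}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gav}{|\cdot|}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ISpec}{\mathrm{ISpec}}
\newcommand{\PSpec}{\mathrm{spec}^+}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\up}[1]{\overleftarrow{#1}}
\newcommand{\AV}[1]{[#1\text{-}\overleftarrow{\mathsf{av}}]}
\newcommand{\Pl}[1]{[#1\text{-}\mathsf{pl}]}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
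\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Point-Free Ostrowski Theorems for Global Fields, and the Places of a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng and Vickers identified the point-free space of absolute values on $\Z$, valued in the upper reals, with a space of pairs (prime ideal, exponent). This paper extends their theorem to every infinite subring of a global field, the field itself included. The space is an explicit wedge of branches, and the arithmetic of the ring decides which branches are one-sided and which are Dedekind.

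For an arbitrary commutative ring, we show that the quotient of the absolute values by exponentiation, whether taken among locales or among toposes, classifies a simple geometric theory of places. An absolute value on any countable field is then represented as a place paired with one real number. For $\Q$, these results answer both closing problems of Ng and Vickers. They hold over any base topos with natural numbers object. We also show that the two representation theorems cannot be extended, in their present form, to other finitely generated domains or to uncountable fields.
\end{abstract}

\maketitle

Ostrowski's Theorem is usually read as a list of absolute values. Ng and Vickers \cite[Theorem 4.1]{NV23} turned the list into a homeomorphism. Working in geometric logic, with absolute values taking their values in the upper reals, they proved
\begin{equation}\label{eq:NV}
\AV{\Z}\;\cong\;\{(\fp,\lambda)\in\ISpec(\Z)\times\up{[-\infty,1]}\;\mid\;\lambda<0\leftrightarrow\exists a\neq0.\,a\in\fp\},
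\end{equation}
where $\ISpec$ is the space of prime ideals with the coZariski topology. They ended with two problems: to describe the whole space of absolute values on $\Q$, the trivial one included, and to describe the space of places of $\Q$ \cite[Problems 6.1 and 6.4]{NV23}.

A number theorist will ask for the same theorem over any global field. The obvious generalisation of \eqref{eq:NV} is false, however, for reasons that show up in small examples.

\begin{observation}\label{obs:intro}\hfill
\begin{enumerate}[label=(\roman*)]
\item On $\Z[\sqrt2]$, upper bounds for $|\sqrt2+1|$ and $|\sqrt2-1|$ bound an Archimedean exponent from both sides. That exponent is therefore Dedekind, while the $p$-adic exponents remain one-sided.
\item On $\Z[\sqrt{-7}]$, two inequivalent $2$-adic absolute values determine the same prime ideal.
\item On $\Q$, the exponent of \eqref{eq:NV} is not a continuous Dedekind real at the trivial absolute value \cite[Observation 5.10]{NV23}.
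\end{enumerate}
\end{observation}

Our task is to find statements that accommodate all three, and to find out how far they reach. There are four results.
\begin{enumerate}[label=(\alph*)]
\item \emph{Global rings.} Theorem~\ref{thm:main} describes $\AV{R}$ for every infinite subring $R$ of a global field, with no assumption of normality or finite generation. The case $R=\Z$ is \eqref{eq:NV}, and the case $R=\Q$ answers the first problem.
\item \emph{All commutative rings.} Theorem~\ref{thm:places} identifies the quotient of $\AV{R}$ by exponentiation with a space $\Pl{R}$ of subsets of $R$ satisfying four axioms. Theorem~\ref{thm:globalplaces} computes this quotient for global fields, along with its lax variant, and so answers the second problem.
\item \emph{All countable fields.} Theorem~\ref{thm:fields} represents an absolute value as a pair (place, real number).
\item \emph{Sharpness.} Among infinite finitely generated domains, a place and finitely many exponents suffice exactly for the rings in (a). Among fields, a place and a real number suffice exactly for those in (c). See Section~\ref{sec:further}.
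\end{enumerate}

These results draw on several lines of earlier work. The underlying \emph{set} of absolute values in (a) is classical \cite{AW45}, as is its Hausdorff topology for rings of integers \cite{Ber90,Poi10}. What has to be found here is the one-sided topology, and an isomorphism that is valid for generalised points. Upper-valued seminorms on a Berkovich disc were studied by Ng \cite{Ng23b}, whose full result assumes excluded middle.

The closest precedent for (b) is Ng's thesis \cite{Ng23a} (see also \cite{Ng}), which introduced descent as the way to form places. It treats the non-trivial places of $\Q$ one at a time, and finds a point for each prime and $\up{[0,1]}$ for the real place. We recover these as open subspaces of a single space. The idea of axiomatising finite and infinite primes as subsets of a ring goes back to Harrison \cite{Har66} and Connell \cite{Con68}, and our axioms are of the same kind. Point-set quotients by exponentiation appear in \cite{Fan18,BDHS24}.

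\tableofcontents

\section{Preliminaries}

We follow the conventions of \cite[\S1]{NV23}, and take real exponentiation and logarithms from \cite{NV22}.

\subsection{Point-free spaces and classical points}
Fix a base topos $\mathcal S$ with natural numbers object. A \emph{space} is a locale, presented as the space of models of a geometric theory. Its \emph{points} are the models in arbitrary $\mathcal S$-toposes, and a \emph{map} is a geometric construction on points. A map $g$ is a \emph{surjection} if $g^*$ is injective on opens. We write $x\sqsubseteq y$ if every open containing $x$ contains $y$.

Call a point \emph{classical} if it lies in a Boolean topos. When reasoning about a classical point we may use excluded middle, but not choice. The following is the choice-free part of Barr's theorem \cite{Bar74}; see \cite[A4.5]{Joh02}, and \cite{Rat16} for a proof-theoretic account.

\begin{lemma}[Classical Points Lemma]\label{lem:classical} Let $X$ be a space.
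\begin{enumerate}[label=(\roman*)]
\item Each of the following can be checked at the classical points of $X$: an inclusion of opens; that two maps out of $X$ agree; that a map out of $X$ lands in a given subspace; that morphisms of sheaves on $X$ are equal, or invertible.
\item Let $g\colon W\to X$ be a map whose image contains every classical point of $X$. Then $g$ is a surjection. If moreover every open in some subbase of $W$ is an inverse image under $g$, then $g$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X'$ be the coproduct, over all opens $U$, of the double negation sublocales of the closed complements of the $U$. Its frame is Boolean. If $V\le U$ holds in the summand indexed by $U$, then $V\le((V\Rightarrow U)\Rightarrow U)\le U$. So $X'\to X$ is a surjection, and gives a classical point whose inverse image functor is conservative. This proves (i). In (ii), $g^*$ is injective by (i), and the extra hypothesis makes it surjective.
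\end{proof}

\begin{discussion}
This lemma will do the job that the Case-Splitting Lemma does in \cite{NV23}, under the same restriction. Maps and opens must be \emph{defined} geometrically; only their properties may be \emph{checked} classically. We use (i) freely for such checks. The conclusions hold over any $\mathcal S$, although we make no attempt to be predicative.
\end{discussion}

\subsection{One-sided reals and spindles}
An upper real $\lambda$ is a rounded upper set of rationals, and the opens $\lambda<q$ form a subbase. We write $\up{I}$ for an interval of upper reals, and $I$ for the interval of Dedekind reals. Upper reals admit sums, binary maxima and arbitrary infima. They can be multiplied by positive Dedekinds, and non-negative ones can be multiplied together. For a Dedekind $c\ge1$ there is a map $c^{(-)}\colon\up{[-\infty,\infty)}\to\up{[0,\infty)}$, which has an inverse $\log_c$ when $c>1$. A classical upper real is just an extended real number.

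Observation~\ref{obs:intro}(ii) calls for one new space.

\begin{definition}\label{def:spindle}
Let $\Phi$ be a finite inhabited set with decidable equality. The \emph{spindle} $\Sp(\Phi)$ is the space of maps $\lambda\colon\N_+^\Phi\to\up{[-\infty,0]}$ such that
\[
\lambda(m+n)=\lambda(m)+\lambda(n),\qquad\lambda(\min(m,n))=\max(\lambda(m),\lambda(n)).
\]
\end{definition}

If $\Phi$ is a singleton, then $\lambda\mapsto\lambda(1)$ identifies $\Sp(\Phi)$ with $\up{[-\infty,0]}$. In general, the spindle consists of copies of this interval joined at both ends.

\begin{lemma}\label{lem:spindle}
The classical points of $\Sp(\Phi)$ are the maps $n\mapsto sn_v$, for $v\in\Phi$ and $s\in[-\infty,0]$.
\end{lemma}
\begin{proof}
These maps satisfy the axioms. Conversely, the second axiom makes $\lambda$ antitone. Any $m$ has a multiple above any $n$, so if one value is $-\infty$ then all are. Otherwise $\lambda$ extends to a homomorphism $n\mapsto\sum s_vn_v$ on $\Z^\Phi$, and the second axiom persists by translation. Applying it to the basis vectors and to $0$ gives $s_v\le0$, and $\max(s_v,s_w)=0$ for $v\ne w$. So at most one $s_v$ is non-zero.
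\end{proof}

\subsection{Global rings}
A \emph{global field} $K$ is a finite extension of $\Q$ or $\F_p(T)$, given by an explicit polynomial. Write $\Sigma$ for its set of \emph{primes}, and $\Sigma_\infty$ for the Archimedean ones. For Archimedean $v$, let $\gav_v$ be the usual absolute value under a corresponding complex embedding. Otherwise let $|a|_v=p^{-\ord_v(a)}$, where $p$ is the residue characteristic. These data are computed by the standard algorithms, and so are geometric; in particular $\Sigma$ is countable with decidable equality.

\begin{fact}[\cite{AW45,Cas67}]\label{fact:global} Let $K$ be a global field.
\begin{enumerate}[label=(\roman*)]
\item There are integers $d_v>0$ with $\prod_v|a|_v^{d_v}=1$ for all $a\in K^\times$.
\item Let $\Sigma_0\supseteq\Sigma_\infty$ be a finite inhabited set of primes. The vectors $(d_v\log|a|_v)_{v\in\Sigma_0}$, for those $a$ with $|a|_w=1$ at all $w\notin\Sigma_0$, form a lattice of full rank in the hyperplane of coordinate sum zero.
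\item Every non-trivial classical absolute value on $K$ is $\gav_v^t$ for some $v\in\Sigma$ and $t>0$. If $v$ is Archimedean then $t\le1$.
\end{enumerate}
\end{fact}

The usual proofs need no choice.\footnote{For (iii), which we use in arbitrary Boolean toposes, recall the argument. An ultrametric absolute value is at most $1$ on the integral closure of $\Z$, $\F_p[T]$ or $\F_p[1/T]$. If non-trivial, it singles out a non-zero prime ideal there, whose local ring is a discrete valuation ring. Any other absolute value restricts to $\gav_\infty^t$ on $\Q$ and extends by continuity to $K\otimes\R$. It vanishes on all but one factor, and on the unit circle of that factor it is bounded, hence equal to $1$.}

\begin{definition}\label{def:globalring}
Let $S\supseteq\Sigma_\infty$ be a decidable set of primes which either is a singleton or has two distinct elements. Put $\OO_S=\{a\in K\mid |a|_v\le1\text{ for all }v\notin S\}$. A \emph{global ring} is the preimage $R\subseteq\OO_S$ of a decidable subring of the finite ring $\OO_S/(f)$, for some non-zero $f\in\OO_S$.

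Each $v\notin S$ gives a non-zero prime ideal $\fp=\{a\in R\mid |a|_v<1\}$. Write $\PSpec(R)$ for the set of these ideals, and $\Phi_\fp$ for the finite set of $v\notin S$ giving $\fp$. For non-zero $a\in\fp$, put
\[\ord_\fp(a)=(\ord_v(a))_{v\in\Phi_\fp}\in\N_+^{\Phi_\fp}.\]
\end{definition}

Since $\OO_S$ is finite over $R$, every non-zero classical prime ideal of $R$ is in $\PSpec(R)$ and has finite residue field. Taking $S=\Sigma$ gives $R=K$.

\begin{remark}\label{rem:allsubrings}
In classical mathematics, \emph{every} infinite subring $R$ of a global field is a global ring. Its fraction field $K$ is global, and is the fraction field of some finitely generated $R'\subseteq R$. The integral closure of $R'$ is some $\OO_{S'}$, finite over $R'$, so $f\OO_{S'}\subseteq R'$ for some $f\ne0$. The ring $R\,\OO_{S'}$ lies between the Dedekind domain $\OO_{S'}$ and $K$, so it is some $\OO_S$. Then $f\OO_S\subseteq R\subseteq\OO_S$.
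\end{remark}

\section{Geometric Theories of Absolute Values and Places}

Let $R$ be any discrete commutative ring.

\begin{definition}[{\cite[Definition 2.1]{NV23}}]
An \emph{absolute value} on $R$ is a map $\gav\colon R\to\up{[0,\infty)}$ with $|0|=0$, $|1|=1$, $|ab|=|a||b|$ and $|a+b|\le|a|+|b|$. These form the space $\AV{R}$.
\end{definition}

We often name a point $x$ of $\AV{R}$, and write $\ell_x(a)=\log_2|a|$. On a geometric field (a non-trivial ring whose elements are all zero or invertible), every absolute value is Dedekind and is positive on non-zero elements \cite[Proposition 2.10]{NV23}.

The first coordinate in \eqref{eq:NV} is the open unit ball $\{a\mid|a|<1\}$. For a general ring this need not be an ideal, so we weaken the axioms of a prime ideal.

\begin{definition}\label{def:place}
A \emph{place} of $R$ is a subset $\fm\subseteq R$ such that, for all $a,b\in R$:
\begin{enumerate}[label=(P\arabic*)]
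\item $0\in\fm$ and $1\notin\fm$;
\item if $a,b\in\fm$ then $ab\in\fm$, and if $ab\in\fm$ then $a\in\fm$ or $b\in\fm$;
\item if $a\in\fm$ then $a^nb\in\fm$ for some $n\ge1$;
\item if $a,b,2a,2b\in\fm$ then $a+b\in\fm$.
\end{enumerate}
These axioms are geometric. We write $\Pl{R}$ for the space of places; its subbasic opens are $a\in\fm$.
\end{definition}

The prime ideals are exactly the places for which $n=1$ always works in (P3).

\section{Preliminary lemmas}

We need three lemmas. The first is Artin's criterion for the triangle inequality \cite[Ch.~1]{Art67}, which we prove for rings.

\begin{lemma}\label{lem:artin}
In a Boolean topos, let $\|\cdot\|\colon R\to[0,\infty)$ be multiplicative, with $\|0\|=0$ and $\|1\|=1$. Suppose $\|a+b\|\le C\max(\|a\|,\|b\|)$ for some constant $C$ and all $a,b$. Then:
\begin{enumerate}[label=(\roman*)]
\item the constant can be taken to be $D=\max(1,\|2\|)$;
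\item $\|\cdot\|$ is an absolute value iff $\|2\|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By repeated halving, a sum of at most $k$ terms has norm at most $P(k)=Ck^{\log_2C}$ times the largest norm of a term. Binary expansion then gives $\|\binom nj\|\le P(n+1)D^n$. Hence
\[\|a+b\|^n\le P(n+1)^2D^n\max(\|a\|,\|b\|)^n.\]
Taking $n$th roots and letting $n\to\infty$ proves (i).

If $\|2\|\le2$, we may now take $C=2$. Then $P(k)=2k$, so $\|k\|\le2k$ for $k\in\N$, and $\|a+b\|^n\le4(n+1)(\|a\|+\|b\|)^n$. The triangle inequality follows in the same way. The converse is clear.
\end{proof}

Thus for a classical absolute value $x$, the power $x^\beta=\gav^\beta$ (with $\beta>0$) is an absolute value exactly when $\beta$ lies in the interval
\[J(x)=\{\beta>0\mid\beta\,\ell_x(2)\le1\}.\]

The second lemma says that Definition~\ref{def:place} has the intended models. Its proof follows H\"older's construction of a logarithm on an Archimedean ordered group.

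\begin{lemma}\label{lem:balls}
The formula $\fm_x=\{a\mid|a|<1\}$ defines a map $\fm\colon\AV{R}\to\Pl{R}$, whose image contains every classical place.
\end{lemma}
\begin{proof}
Axioms (P1)--(P3) are clear for $\fm_x$, and (P4) follows from Lemma~\ref{lem:artin}(i). Conversely, let $\fm$ be a classical place. By (P2), both $\fm$ and its complement are closed under multiplication.

\textbf{Case 1,} $R\fm\subseteq\fm$. By (P4), $\fm$ is a prime ideal. Put $|a|=0$ on $\fm$ and $|a|=1$ elsewhere.

\textbf{Case 2,} $cd\notin\fm$ for some $c\in\fm$ and $d\in R$. Note that $d\notin\fm$. We first construct $\ell\colon R\to[-\infty,\infty)$ with $\ell(ab)=\ell(a)+\ell(b)$ and $\fm=\{a\mid\ell(a)<0\}$.

By (P3), there is a least $N(a)\ge0$ with $ac^{N(a)}\in\fm$. Always $N(ab)\le N(a)+N(b)$. If $a,b\notin\fm$, then $abc^{N(a)+N(b)-2}\notin\fm$, so $N(ab)\ge N(a)+N(b)-1$. Hence $\ell(a)=\lim_kN(a^k)/k$ exists on $R\setminus\fm$, where it is non-negative and turns products into sums. Since $(cd)^k\notin\fm$ for all $k$, we have $\ell(d)\ge1$.

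Extend $\ell$ to $R$ by $\ell(a)=\ell(ad^k)-k\ell(d)$ if $ad^k\notin\fm$ for some $k$, and $\ell(a)=-\infty$ otherwise. The choice of $k$ does not matter, and $\ell(ab)=\ell(a)+\ell(b)$ when both summands are finite. Suppose $\ell(a)=-\infty$. Given $b$ and $j$, choose $n$ with $bd^jc^n\in\fm$. Then
\[abd^j(cd)^n=(ad^n)(bd^jc^n)\in\fm,\]
so $abd^j\in\fm$. Thus $\ell(ab)=-\infty$, as required.

If $a\in\fm$ and $ad^k\notin\fm$, then $N(a^jd^{kj})\le N(d^{kj})$ for all $j$, so $\ell(a)\le0$. Hence $\ell\le0$ on $\fm$. For $a\in\fm$, (P3) now gives $n\ell(a)+\ell(d)\le0$ for some $n\geq 1$, and so $\ell(a)<0$.

It remains to bound sums. Put $h=\max(0,\ell(2))$, and take $a,b\in R$ and a real $r>\max(\ell(a),\ell(b))$. Since $-\infty<\ell(c)<0<\ell(d)$, some $e=c^id^j$ satisfies
\[-r-h-\ell(d)<\ell(e)\le-r-h.\]
Then $ea,eb,2ea,2eb\in\fm$, so $e(a+b)\in\fm$ and $\ell(a+b)<r+h+\ell(d)$. Therefore $2^{\varepsilon\ell}$ satisfies the hypotheses of Lemma~\ref{lem:artin}. For small $\varepsilon>0$ it is an absolute value, and its unit ball is $\fm$.
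\end{proof}

The third lemma supplies ring elements that isolate a single prime. For $\Z$, the prime numbers themselves do this.

\begin{lemma}[Test Elements]\label{lem:test} Let $R$ be a global ring.
\begin{enumerate}[label=(\roman*)]
\item Let $v\in\Sigma$, and suppose $S$ has an element other than $v$. There is a non-zero $a_v\in\OO_S$ with $|a_v|_v<1$ and $|a_v|_w\ge1$ for all $w\ne v$. If $v\in S$, we can arrange that $a_v,a_v^{-1}\in R$.
\item Let $\fp\in\PSpec(R)$ and $n\in\N_+^{\Phi_\fp}$. There are a non-zero $a\in\fp$ and $k\ge1$ with $\ord_\fp(a)=kn$ and $|a|_w\ge1$ for all $w\notin\Phi_\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite $\Sigma_0\subseteq S\cup\{v\}$ containing $\Sigma_\infty$, $v$ and some other prime. The lattice of Fact~\ref{fact:global}(ii) meets the open cone on which all coordinates except the $v$th are positive. This gives $a_v$.

For non-zero $a\in\OO_S$, put $Z(a)=\{w\notin S\mid|a|_w<1\}$. We claim that if $Z(a)$ is empty or equal to some $\Phi_\fp$, then a positive power of $a$ lies in $R$. Indeed, some power of $a$ is an idempotent $e$ in the finite ring $\OO_S/(f)$, and an idempotent is determined by the maximal ideals containing it. If there are none, then $e=1$. Otherwise $\fp\supseteq f\OO_S$. The finite ring $R/f\OO_S$ then has an idempotent lying in $\fp$ and in no other maximal ideal, and this must be $e$.

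If $v\in S$, then $a_v$ is a unit of $\OO_S$. Applying the claim to $a_v$ and $a_v^{-1}$ finishes (i). If $v\notin S$, then $Z(a_v)=\{v\}$. So a product of positive powers of the $a_v$, for $v\in\Phi_\fp$, has orders proportional to $n$. Applying the claim to it gives (ii).
\end{proof}

\section{Ostrowski's Theorem for Global Rings}

We can now state the main theorem. The single exponent of \eqref{eq:NV} is replaced by one exponent for each branch.

\begin{theorem}[Ostrowski's Theorem for Global Rings]\label{thm:main}
Let $R$ be a global ring. For $v\in S$, put $I_v=[0,1]$ if $v$ is Archimedean, and $I_v=[0,\infty)$ otherwise. Attach a space $L_\xi$ to each $\xi\in\PSpec(R)\sqcup S$ as follows.
\begin{itemize}
\item For $\fp\in\PSpec(R)$, let $L_\fp=\Sp(\Phi_\fp)$. Call $\lambda_\fp$ \emph{active} if $\lambda_\fp(1,\dots,1)<0$.
\item If $S$ has at least two elements, let $L_v=I_v$ for $v\in S$. Call $\lambda_v$ \emph{active} if $\lambda_v>0$.
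\item If $S=\{v\}$, let $L_v=\up{I_v}$. We do not define ``active'' for this exponent.
\end{itemize}
Let $W_R\subseteq\prod_\xi L_\xi$ be the subspace given by the axioms
\[\lambda_\xi\text{ active}\;\rightarrow\;\lambda_\eta=0\qquad(\xi\ne\eta).\]
Then
\[\AV{R}\cong W_R.\]
The point $\lambda$ of $W_R$ corresponds to the absolute value given, for $a\ne0$, by
\begin{equation}\label{eq:product}
|a|=\prod_{\fp\ni a}p^{\lambda_\fp(\ord_\fp(a))}\cdot\prod_{v\in S}|a|_v^{\lambda_v},
\end{equation}
where $p$ denotes the characteristic of $R/\fp$.
\end{theorem}

Informally, $W_R$ is the wedge of the $L_\xi$ at the trivial absolute value. Its axioms are geometric. For a spindle, ``$\lambda_\eta=0$'' says that $\lambda_\eta$ being active implies $\bot$. For an interval, it says that $\lambda_\eta<q$ for each rational $q>0$. A classical point of $W_R$ has at most one non-zero coordinate.

\subsection{First Direction: Exponents determine an Absolute Value}
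We check that \eqref{eq:product}, together with $|0|=0$, is a geometric construction. Only finitely many factors matter: those with $a\in\fp$, those with $v$ Archimedean, and those with $\ord_v(a)\ne0$. The factors in the first product are upper reals, since $p>1$. If $S$ has at least two elements, the factors in the second are Dedekind. If $S=\{v\}$, then $|a|_v\ge1$ by the product formula, so $|a|_v$ may be raised to an upper exponent.

By Lemma~\ref{lem:spindle}, at the classical points of $W_R$ the formula produces exactly the following:
\begin{itemize}
\item the trivial absolute value, when $\lambda=0$;
\item $\gav_v^{t}$ for $v\in S$ and $0<t\in I_v$, when $\lambda_v=t$;
\item $\gav_v^{t}$ for $v\in\Phi_\fp$ and $0<t<\infty$, when $\lambda_\fp(n)=-tn_v$;
\item the trivial absolute value of $R/\fp$, when $\lambda_\fp=-\infty$.
\end{itemize}
All these are absolute values, so we have a map $g\colon W_R\to\AV{R}$.

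Every classical absolute value on $R$ is on this list. Its kernel is a prime ideal. If the kernel is non-zero, the quotient is a finite field, which has only the trivial absolute value. If the kernel is zero, the absolute value extends to $K$ and Fact~\ref{fact:global}(iii) applies.

\subsection{Second Direction: Recovering the Exponents}
By Lemma~\ref{lem:classical}(ii), it remains to express the subbasic opens of $W_R$ in terms of $\gav=g(\lambda)$. We verify each identity below on the list above.

\textbf{Case 1,} a spindle. Given $\fp$ and $n$, take $a$ and $k$ from Lemma~\ref{lem:test}(ii). If $\lambda_\fp$ is active, then $|a|=p^{k\lambda_\fp(n)}<1$. Otherwise $\lambda_\fp=0$ and $|a|\ge1$. Hence
\begin{equation}\label{eq:recover}
\lambda_\fp(n)=\tfrac1k\log_p\min(1,|a|).
\end{equation}

\textbf{Case 2,} $v\in S$ where $S$ has at least two elements. Take $a_v^{\pm1}\in R$ from Lemma~\ref{lem:test}(i), and put $c=|a_v|_v^{-1}>1$. If $\lambda_v$ is active, then $|a_v|=c^{-\lambda_v}$. Otherwise $|a_v|\ge1$ and $|a_v^{-1}|\le1$. Hence, as upper reals,
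\[
-\lambda_v=\log_c\min(1,|a_v|),\qquad\lambda_v=\log_c\max(1,|a_v^{-1}|).
\]
These give both halves of the Dedekind section of $\lambda_v$.

\textbf{Case 3,} $S=\{v\}$. Take a non-zero $b$ in some $\fp\in\PSpec(R)$. By the product formula, $c=|b|_v>1$. If some spindle is active, then $|b|\le1$ and $\lambda_v=0$. Otherwise $|b|=c^{\lambda_v}$. Hence $\lambda_v=\log_c\max(1,|b|)$.

So every subbasic open of $W_R$ is an inverse image under $g$, and Theorem~\ref{thm:main} is proved.\qed

\medskip
Two special cases deserve separate statements. The first covers $\Z$, the imaginary quadratic rings of integers, and the rings of functions on a curve over $\F_p$ that are regular away from one closed point. For $\Z$ it is \eqref{eq:NV}.

\begin{corollary}\label{cor:NV}
Let $R=\OO_S$ with $S=\{v\}$. Put $I=[-\infty,1]$ if $K$ is a number field, and $I=[-\infty,\infty)$ otherwise. Then
\[\AV{R}\cong\{(\fp,\lambda)\in\ISpec(R)\times\up{I}\mid\lambda<0\leftrightarrow\exists a\ne0.\,a\in\fp\}.\]
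\end{corollary}
\begin{proof}
Every spindle is now $\up{[-\infty,0]}$. Map the right-hand side to $W_R$ by
\[\lambda_v=\max(0,\lambda),\qquad\lambda_\fq=\inf(\{0\}\cup\{\lambda\mid\fq\subseteq\fp\}).\]
This is geometric because $\fq$ is finitely generated, and it reaches every classical point. For $a\ne0$, the open $a\in\fp$ is $\bigvee_{\fq\ni a}(\lambda_\fq<0)$. The open $\lambda<q$ is $\lambda_v<q$ if $q>0$, and $\bigvee_\fq(\lambda_\fq<q)$ if $q\le0$. Apply Lemma~\ref{lem:classical}(ii).
\end{proof}

The second is the case $S=\Sigma$. For $K=\Q$ it answers \cite[Problem 6.1]{NV23}.

\begin{corollary}\label{cor:K}
For a global field $K$, the formula $|a|=\prod_v|a|_v^{\lambda_v}$ gives an isomorphism
\[\AV{K}\cong\Big\{\lambda\in\prod_{v\in\Sigma}I_v\;\Big|\;\lambda_v\lambda_w=0\text{ whenever }v\ne w\Big\}.\]
\end{corollary}

\begin{discussion}
The product topology explains Observation~\ref{obs:intro}(iii). A neighbourhood of the trivial absolute value constrains only finitely many $\lambda_v$, and so contains all the remaining branches in full. The exponent of \eqref{eq:NV} is unbounded below on every such neighbourhood.
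\end{discussion}

\section{The Space of Places}

Let $R$ again be any commutative ring, and write $X=\AV{R}$. In \cite[\S6]{NV23}, two absolute values belong to the same place if one is a power of the other. To form the quotient, put
\[\E=\{(\beta,x)\in(0,\infty)\times X\mid\beta\,\ell_x(2)\le1\},\]
and regard $(\beta,x)$ as an arrow $x\to x^\beta$. By Lemma~\ref{lem:artin}, this is a localic groupoid with object space $X$.

Ng \cite{Ng23a} instead lets only the monoid $(0,1]$ act at the Archimedean place, keeping the whole group $(0,\infty)$ at the others. Writing $\mu(x)=\max(0,\ell_x(2))$, we combine these two actions into the subcategory
\[\Elax=\{(\beta,x)\in\E\mid\beta\mu(x)\le\mu(x)\}.\]

Let $\C$ be $\E$ or $\Elax$, with source and target maps $d_0,d_1\colon\C\to X$. The quotient of $X$ by $\C$ among toposes is the \emph{(lax) descent topos} $\Des(\C)$; cf.~\cite{Moe88,Ng23a}. An object is a sheaf $F$ on $X$ with a morphism $\theta\colon d_0^*F\to d_1^*F$ that respects identities and composition. On stalks, $\theta$ gives a function $F_x\to F_{x^\beta}$ for each arrow. The morphisms of $\Des(\C)$ are the sheaf morphisms commuting with $\theta$.

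One lemma computes both quotients.

\begin{lemma}[Descent Lemma]\label{lem:descent}
Let $\pi\colon X\to P$ be a surjection with $\pi(x)\sqsubseteq\pi(x^\beta)$ for every arrow of $\C$. Suppose that $X$ has a base of opens $B$, each with an associated open $\Diamond B$ of $P$, such that for all classical points $y$:
\begin{enumerate}[label=(\alph*)]
\item $\{\gamma\in J(y)\mid y^\gamma\in B\}$ is an interval, possibly empty;
\item $\pi(y)\in\Diamond B$ iff some arrow of $\C$ has source in $B$ and target $y$.
\end{enumerate}
Then (b) holds for every open $U$, with $\Diamond U=\bigvee_{B\le U}\Diamond B$, and $\pi^*\colon\Sh(P)\to\Des(\C)$ is an equivalence.
\end{lemma}
\begin{proof}
The first assertion is immediate. Since $\pi$ is a surjection, (b) determines $\Diamond$ and shows it to be monotone. Also $U\le\pi^*\Diamond U$, with equality when $U$ is closed under the arrows of $\C$. The action on a sheaf $\pi^*G$ is given by the specialisation maps of $G$.

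\emph{Full and faithful.} Faithfulness holds because $\pi$ is a surjection. Let $H$ be a sheaf on $P$, and let $\Gamma\subseteq\pi^*H$ be a subsheaf stable under the action. For each local section $h$ of $H$, the open $U_h$ on which $\pi^*h$ lies in $\Gamma$ is closed under arrows. So $U_h=\pi^*\Diamond U_h$, and $\Gamma$ is the inverse image of the subsheaf of $H$ generated by the restrictions $h|_{\Diamond U_h}$. Apply this to the graph of an equivariant morphism $\pi^*G\to\pi^*G'$. Since $\pi^*$ is conservative, the resulting subsheaf of $G\times G'$ is again a graph.

\emph{Essentially surjective.} Take $(F,\theta)$. Consider the pairs $(B,s)$ with $B$ basic and $s\in F(B)$, ordered by restriction. Regarding opens as subterminal sheaves, we have $F=\colim_{(B,s)}B$. Put
\[G=\colim_{(B,s)}\Diamond B,\]
and let $\eta\colon F\to\pi^*G$ be induced by the inclusions $B\le\pi^*\Diamond B$. We show that $\eta$ is equivariant and invertible at each classical point $y$.

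The stalk $G_{\pi(y)}$ is the set of pairs $(B,s)$ with $\pi(y)\in\Diamond B$, modulo the equivalence relation generated by restriction. The arrows of $\C$ into $y$ are the $(1/\gamma,y^\gamma)$, for $\gamma$ in an interval $I\ni1$. For $\gamma\in I$ we have two functions
\[\theta_\gamma\colon F_{y^\gamma}\to F_y,\qquad\eta_\gamma\colon F_{y^\gamma}\to G_{\pi(y)}.\]
The first is the action. The second sends the germ of $(B,s)$ to the class of $(B,s)$; it is $\eta$ followed by specialisation.

Let $e\in F_{y^\gamma}$. For $\delta$ between $\gamma$ and $1$, let $e_\delta\in F_{y^\delta}$ be the image of $e$ along the arrow $(\delta/\gamma,y^\gamma)$ of $\C$. Because $\theta$ is a morphism of sheaves, $e_\delta$ is, locally in $\delta$, the germ of one fixed pair $(B,s)$. So $\eta_\delta(e_\delta)$ is locally constant on an interval, and hence constant. This gives $\eta_\gamma=\eta_1\theta_\gamma$, which is equivariance. By (b), every class is in the image of some $\eta_\gamma$, so $\eta_1$ is surjective.

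Now let $(B,s)$ have $\pi(y)\in\Diamond B$. By (a) and (b), the $\gamma\in I$ with $y^\gamma\in B$ form an inhabited interval. On it, $\theta_\gamma(s_{y^\gamma})\in F_y$ is locally constant, again because $\theta$ is a morphism of sheaves. Call its constant value $\rho(B,s)$. This respects restriction, and so defines $\rho\colon G_{\pi(y)}\to F_y$. Taking $\gamma=1$ shows that $\rho\eta_1$ is the identity. Hence $\eta_1$ is bijective.
\end{proof}

\begin{theorem}[Places of a Commutative Ring]\label{thm:places}
For every commutative ring $R$, the map $\fm\colon\AV{R}\to\Pl{R}$ is an open surjection. It is the coequaliser of the projection and exponentiation maps $(0,1]\times\AV{R}\rightrightarrows\AV{R}$, and it induces an equivalence
\[\Des(\E)\simeq\Sh(\Pl{R}).\]
\end{theorem}
\begin{proof}
The map is a surjection by Lemma~\ref{lem:balls}, and it is unchanged by exponentiation. A base of $X$ is given by the opens
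\[B=\bigwedge_{i=1}^n\ell(a_i)<s_i\qquad(a_i\in R,\ s_i\in\Q\setminus\{0\}).\]
We find $\Diamond B$ by Fourier--Motzkin elimination. Put $(a_0,s_0)=(2,1)$, let $N>0$ be a common denominator of the $s_i$, and define
\[
\Diamond B=\bigwedge_{s_i<0}(a_i\in\fm)\;\wedge\bigwedge_{s_i<0<s_j}\big(a_i^{Ns_j}a_j^{-Ns_i}\in\fm\big),
\]
where $j=0$ is allowed. Let $y$ be classical, and write $\ell=\ell_y$. For $\gamma>0$, we have $\gamma\in J(y)$ and $y^\gamma\in B$ exactly when
\[
\frac1\gamma\ge\frac{\ell(a_0)}{s_0},\qquad
\frac1\gamma>\frac{\ell(a_j)}{s_j}\quad(j\ge1,\ s_j>0),\qquad
\frac1\gamma<\frac{\ell(a_i)}{s_i}\quad(s_i<0).
\]
The solutions form an interval, which gives (a). There is a solution iff every upper bound on $1/\gamma$ is positive and exceeds every lower bound. This says that $\ell(a_i)<0$ and $s_j\ell(a_i)-s_i\ell(a_j)<0$ whenever $s_i<0<s_j$, and it remains correct when some values of $\ell$ are $-\infty$. That is the condition $\fm_y\in\Diamond B$, which gives (b).

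Lemma~\ref{lem:descent} now gives the equivalence. An open whose two inverse images in $(0,1]\times X$ agree is closed under $\E$, so it is an inverse image under $\fm$. This identifies the coequaliser. Finally, $\fm^*\Diamond U$ is the saturation of $U$ under $\E$. It follows that $\Diamond$ is left adjoint to $\fm^*$ and that $\Diamond(U\wedge\fm^*V)=\Diamond U\wedge V$, so $\fm$ is open.
\end{proof}

By Lemma~\ref{lem:balls} and \eqref{eq:NV}, every place of $\Z$ is a prime ideal. So $\Pl{\Z}=\ISpec(\Z)$, and the first coordinate in \eqref{eq:NV} is exactly the quotient by exponentiation.

For a global field, let $\Sigma_\bot$ be the space of subsets $\sigma\subseteq\Sigma$ with at most one element. Classically, this is the discrete space $\Sigma$ with one extra point $\emptyset$, whose only neighbourhood is the whole space.

\begin{theorem}[Places of a Global Field]\label{thm:globalplaces} Let $K$ be a global field.
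\begin{enumerate}[label=(\roman*)]
\item $\Pl{K}\cong\Sigma_\bot$.
\item $\Des(\Elax)\simeq\Sh(P)$, where $P\subseteq\Sigma_\bot\times\up{[0,1]}$ is the space of pairs $(\sigma,\mu)$ satisfying
\[\mu<q\;\vee\bigvee_{v\in\Sigma_\infty}v\in\sigma\qquad\text{for every rational }q>0.\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Send $\sigma$ to $\{0\}\cup\bigcup_{v\in\sigma}\{a\mid|a|_v<1\}$. This reaches every classical place, by Lemma~\ref{lem:balls} and Fact~\ref{fact:global}(iii). The open $v\in\sigma$ is the inverse image of $a_v\in\fm$, with $a_v$ from Lemma~\ref{lem:test}(i). Apply Lemma~\ref{lem:classical}(ii).

(ii) Use the coordinates of Corollary~\ref{cor:K}, in which $\mu=\sum_{v\in\Sigma_\infty}\lambda_v$. Define $\pi(\lambda)=(\{v\mid\lambda_v>0\},\mu)$. Arrows of $\Elax$ preserve $\sigma$ and do not increase $\mu$, so $\pi(x)\sqsubseteq\pi(x^\beta)$.

The only classical points of $P$ missed by $\pi$ are the $(\{v\},0)$ with $v$ Archimedean. An open contains such a point iff it contains $(\{v\},\mu)$ for some $\mu>0$. Hence $\pi$ is a surjection.

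Consider the following opens $B$ and $\Diamond B$. Here $0\le q<r$ are rational, and $\Sigma_0$ is a finite set of non-Archimedean primes.
\[
\begin{array}{lll}
B&\Diamond B&\\\hline
\mu<r\wedge\bigwedge_{v\in\Sigma_0}\lambda_v<r\quad&\mu<r&\\
q<\lambda_v<r&v\in\sigma&(v\notin\Sigma_\infty)\\
q<\lambda_v<r&v\in\sigma\wedge\mu<r\quad&(v\in\Sigma_\infty,\ q<1)
\end{array}
\]
These $B$ form a base. Indeed, a finite meet of subbasic opens involving some $\lambda_v>q$ is a join of opens from the last two rows. A meet $\bigwedge\lambda_v<r_v$, with all $r_v>0$, is the join of such opens and one from the first row. Condition (a) of Lemma~\ref{lem:descent} is clear. Condition (b) holds because arrows can change a non-zero non-Archimedean exponent to any positive value, and an Archimedean exponent to any smaller positive value.
\end{proof}

\begin{discussion}[The Places of $\Q$]
This answers \cite[Problem 6.4]{NV23} under either reading of ``quotient''. Under the equivalence relation, the space of places is $\{2,3,5,\dots,\infty\}_\bot$. Removing the open point $\infty$ leaves $\ISpec(\Z)$, as \cite[Discussion 6.5]{NV23} suggests. Under the lax reading, the open $v\in\sigma$ of $P$ is a point when $v$ is finite and is $\up{[0,1]}$ when $v=\infty$, in agreement with \cite{Ng23a}. We also see how the trivial place joins these pieces: its basic neighbourhoods $\mu<r$ contain every finite place, together with an initial segment of the Archimedean interval.
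\end{discussion}

\section{Absolute Values on a Countable Field}

Corollary~\ref{cor:K} uses infinitely many coordinates. Can an absolute value on a field be described, as in \eqref{eq:NV}, by its place and a \emph{single} number? It can, provided the number is not required to scale linearly under exponentiation. No arithmetic hypothesis is needed.

\begin{theorem}[Ostrowski's Theorem for Countable Fields]\label{thm:fields}
Let $K$ be a geometric field, with an enumeration $a_1,a_2,\dots$ of $K^\times$ (repetitions allowed). Put:
\begin{itemize}
\item $a_0=1/2$ if $2\ne0$ in $K$, and $a_0=1$ otherwise;
\item $c_0=2$, and $c_n=1/n$ for $n\ge1$;
\item $\tau(\gav)=\sup_{n\ge0}c_n(1-|a_n|)$.
\end{itemize}
Then $(\fm,\tau)$ is an isomorphism from $\AV{K}$ to the subspace $Y$ of pairs $(\fm,t)\in\Pl{K}\times[0,1]$ satisfying
\[
a_n\in\fm\rightarrow t>0\quad(n\ge0),\qquad\qquad t<\tfrac1n\;\vee\bigvee_{0\le k<n}a_k\in\fm\quad(n\ge1).
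\]
\end{theorem}
\begin{proof}
Some $a_n$ is $1$, and $|a_0|\ge\frac12$, so $0\le\tau\le1$. The Dedekind real $\max(0,\max_{n\le N}c_n(1-|a_n|))$ is within $1/N$ of $\tau$. Hence $\tau$ is Dedekind.

\emph{Classical points.} The trivial absolute value has $\fm=\{0\}$ and $\tau=0$, and $t=0$ is the only value that $Y$ allows over this place. Let $x$ be non-trivial. The supremum defining $\tau(x^\beta)$ is positive, so it is attained, at a term with $|a_n|<1$. It follows that $\tau(x^\beta)$ is strictly increasing in $\beta\in J(x)$. By the uniform approximation above, it is continuous and tends to $0$ as $\beta\to0$. Let $n$ be least with $a_n\in\fm_x$.
\begin{itemize}
\item If $n=0$, then $J(x)$ has a largest element, at which $|2|=2$ and $\tau=1$. The range of $\tau(x^\beta)$ is $(0,1]$.
\item If $n\ge1$, then $J(x)=(0,\infty)$. The range of $\tau(x^\beta)$ is $(0,1/n)$.
\end{itemize}
In each case these are exactly the values of $t$ that $Y$ allows over $\fm_x$. So $(\fm,\tau)$ maps into $Y$, and by Lemma~\ref{lem:balls} it reaches every classical point of $Y$.

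\emph{Opens.} It remains to show that $U=(|a|<q)$ is an inverse image from $Y$, for $a\ne0$ and rational $q>0$. By the proof of Theorem~\ref{thm:places}, $\fm_x\in\Diamond V$ iff some power of $x$ lies in $V$.

\textbf{Case 1,} $q\le1$. We claim that
\[U=\bigvee_{r\in\Q}\big(\tau>r\;\wedge\;\fm\in\Diamond(U\wedge\tau<r)\big).\]
If $x\in U$, then $x$ is non-trivial and $x^\beta\in U$ for some $\beta<1$. Choose $r$ between $\tau(x^\beta)$ and $\tau(x)$. Conversely, the right-hand side gives some $\beta<1$ with $|a|^\beta<q\le1$, and then $|a|<q$.

\textbf{Case 2,} $q>1$. Choose $n\ge1$ with $a_n=a^{-1}$. We claim that $U$ is the join of the opens
\begin{enumerate}[label=(\arabic*)]
\item $\tau<(1-1/q)/n$;
\item $\tau<r\;\wedge\;\fm\in\Diamond(U\wedge\tau>r)$, for $r\in\Q$;
\item $a^ka_0^m\in\fm$, for $k,m\ge1$ with $2^m<q^k$.
\end{enumerate}
Each is contained in $U$. In (1) we get $1-|a|^{-1}<1-1/q$. In (2) we get $|a|^\beta<q$ for some $\beta>1$. In (3) we get $|a|^k<2^m$.

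Conversely, let $x\in U$. If $x$ is trivial, it lies in (1). If $x$ is non-trivial and $|2|<2$, then $x^\beta\in U$ for some $\beta>1$ in $J(x)$, so $x$ lies in an open (2). If $|2|=2$, choose $k,m\geq 1$ with $|a|<2^{m/k}<q$, and then $x$ lies in (3).

Lemma~\ref{lem:classical}(ii) completes the proof.
\end{proof}

\section{Further Remarks and Discussion}\label{sec:further}

One would like a description in the style of \eqref{eq:NV} for every commutative ring. Theorem~\ref{thm:places} provides the first coordinate in that generality. We close by showing that the second coordinate cannot be provided, and by locating the boundary. \emph{In this section the base is classical set theory with choice.}

Call a map $\lambda\colon\AV{R}\to\up{[-\infty,\infty]}$ an \emph{exponent} if $\lambda(x^\beta)=\beta\lambda(x)$ for all points $x$ and all $\beta\in J(x)$. The $\lambda$ of \eqref{eq:NV} is an example. A Dedekind exponent counts as two, namely $\lambda$ and $-\lambda$.

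\begin{theorem}[Sharpness]\label{thm:sharp} Let $R$ be an infinite, finitely generated domain.
\begin{enumerate}[label=(\roman*)]
\item There are finitely many exponents making
\[(\fm,\lambda_1,\dots,\lambda_n)\colon\AV{R}\to\Pl{R}\times\up{[-\infty,\infty]}^{\,n}\]
an embedding if and only if $R$ is a global ring.
\item Suppose $R$ is integrally closed. Then $\AV{R}$ admits an embedding in $\ISpec(R)\times\up{[-\infty,\infty]}$ if and only if $R=\OO_S$ with $S$ a singleton.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $x\le y$ for the pointwise order on absolute values, which is the opposite of the specialisation order. Maps preserve specialisation, and embeddings also reflect it.

(i) Let $R$ be a global ring. Finite generation makes $S$ finite, and $\Phi_\fp$ is a singleton unless $f\in\fp$. Take the following exponents:
\begin{itemize}
\item $\lambda_v$ for $v\in S$, and also $-\lambda_v$ if $S$ is not a singleton;
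\item $\lambda^v=\inf\{\lambda_\fp(m)\mid m_v=1\}$, for $v\in\Phi_\fp$ with $f\in\fp$;
\item $\Lambda=\inf_\fp\lambda_\fp(1,\dots,1)$.
\end{itemize}
If $f\in\fp$, then $\lambda_\fp(m)=\max_vm_v\lambda^v$ by Lemma~\ref{lem:spindle}. If $f\notin\fp$ and $q\le0$, then $\lambda_\fp(1)<q$ is equivalent to $a\in\fm\wedge\Lambda<q$, with $a$ as in \eqref{eq:recover}. By Theorem~\ref{thm:main}, we have an embedding.

Now suppose $R$ is not a global ring, so that $\dim R\ge2$ by Remark~\ref{rem:allsubrings}. There is a closed point at which $R$ is smooth over $\Z$ or $\F_p$. The completed local ring there is a power series ring, in at least one variable, over a complete discrete valuation ring $A$. Discarding extra variables gives a homomorphism $R\to A[[T]]$ with dense image. Let $u$ be a uniformiser of $A$.

Suppose that $n$ exponents give an embedding. Choose $m$ with $2^{m-1}-1>m^n$, and put $N=2^m$. For $1\le i<N/2$, define a valuation on $A[[T]]$ by
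\[\nu_i\Big(\sum_kb_k(T-u^i)^k\Big)=\min_k\,(\ord_u(b_k)+Nk).\]
If $\nu$ is the $(u,T)$-adic order, then $\nu\le\nu_i\le N\nu$. So the absolute values $x_i=2^{-\nu_i}$ and $y=2^{-\nu}$ on $R$ all have the same place, and $y^N\le x_i\le y$.

Each exponent $\lambda$ therefore satisfies $N\lambda(y)\le\lambda(x_i)\le\lambda(y)$. Either $\lambda(x_i)=\lambda(y)\in\{0,\pm\infty\}$ for all $i$, or $\lambda(y)$ is finite and negative and every ratio $\lambda(x_i)/\lambda(y)$ lies in $[1,N]$. Cover $[1,N]$ by the $m$ intervals $[2^k,2^{k+1}]$. By the pigeonhole principle, there are $i\ne j$ whose ratios share an interval for every exponent of the second kind. Then $\lambda(x_j^2)\le\lambda(x_i)$ for all $n$ exponents. Hence $x_j^2\le x_i$, that is, $2\nu_j\ge\nu_i$ on $R$. But if $a\in R$ is close enough to $T-u^i$, then $\nu_i(a)=N$ and $\nu_j(a)=\min(i,j)<N/2$, a contradiction.

(ii) One direction is Corollary~\ref{cor:NV}. In every other case, there is an absolute value $x$ with $0<|a|<1<|b|$ for some $a,b\in R$. If $R$ is a global ring, use $\gav_v$ and $a_v^{\pm1}$ for some $v\in S$. If not, $R$ contains $\Z[T]$ or $\F_p[T,T']$. Take a Gauss absolute value with $|p|<1<|T|$, respectively $|T'|<1<|T|$, and extend it to the fraction field of $R$.

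The $x^\beta$ for $\beta\in(0,1]$ are then uncountably many pairwise incomparable points. But $R$ has only countably many prime ideals, so the points of $\ISpec(R)\times\up{[-\infty,\infty]}$ form a countable union of chains. Hence there is no embedding.
\end{proof}

The hypothesis of Theorem~\ref{thm:fields} is necessary too.

\begin{observation}
If $K$ is an uncountable field, there is no map $\tau\colon\AV{K}\to\R$ for which $(\fm,\tau)$ is an embedding in $\Pl{K}\times\R$.
\end{observation}
\begin{proof}
The only neighbourhood of the place $\{0\}$ is the whole of $\Pl{K}$. An embedding would therefore give the trivial absolute value a countable neighbourhood base. We may take it to consist of finite meets of opens $|a|<q$, and the elements $a$ involved generate a countable subfield $K_0$. Since $K$ is not algebraic over $K_0$, it has a non-trivial absolute value that is trivial on $K_0$. This lies in every member of the base. Yet it has $|a|>q>1$ for some $a$ and $q$, so it lies outside the neighbourhood $|a|<q$.
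\end{proof}

Two questions remain that we have not settled. The exponents in Theorem~\ref{thm:sharp}(i) must scale linearly, and Theorem~\ref{thm:fields} shows that dropping this requirement can help.

\begin{problem}
Does $\AV{\Z[T]}$ embed in $\Pl{\Z[T]}\times\up{[-\infty,\infty]}^{\,n}$ for some $n$, if the coordinates are allowed to be arbitrary maps?
\end{problem}

Also, we have computed the lax quotient only for global fields. In a field such as $\Q(T)$, Archimedean absolute values can converge to a non-trivial ultrametric one. The saturation of an open under $\Elax$ then need not be open, so Lemma~\ref{lem:descent} does not apply.

\begin{problem}
Describe $\Des(\Elax)$ for an arbitrary field.
\end{problem}

\begin{thebibliography}{BDHS24}

\bibitem[Art67]{Art67}
E.~Artin.
\newblock {\em Algebraic Numbers and Algebraic Functions}.
\newblock Gordon and Breach, 1967.

\bibitem[AW45]{AW45}
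E.~Artin and G.~Whaples.
\newblock Axiomatic characterization of fields by the product formula for valuations.
\newblock {\em Bulletin of the AMS}, 51:469--492, 1945.

\bibitem[Bar74]{Bar74}
M.~Barr.
\newblock Toposes without points.
\newblock {\em Journal of Pure and Applied Algebra}, 5:265--280, 1974.

\bibitem[BDHS24]{BDHS24}
I.~Ben Yaacov, P.~Destic, E.~Hrushovski and M.~Szachniewicz.
\newblock Globally valued fields: foundations.
\newblock Preprint, 2024.

\bibitem[Ber90]{Ber90}
V.~Berkovich.
\newblock {\em Spectral Theory and Analytic Geometry over Non-Archimedean Fields}.
\newblock American Mathematical Society, 1990.

\bibitem[Cas67]{Cas67}
J.~W.~S. Cassels.
\newblock Global fields.
\newblock In J.~W.~S. Cassels and A.~Fr\"ohlich, editors, {\em Algebraic Number Theory}. Academic Press, 1967.

\bibitem[Con68]{Con68}
I.~G. Connell.
\newblock A natural transform of the Spec functor.
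\newblock {\em Journal of Algebra}, 10, 1968.

\bibitem[Fan18]{Fan18}
L.~Fantini.
\newblock Normalized Berkovich spaces and surface singularities.
\newblock {\em Transactions of the AMS}, 370, 2018.

\bibitem[Har66]{Har66}
D.~K. Harrison.
\newblock Finite and infinite primes for rings and fields.
\newblock {\em Memoirs of the AMS}, 68, 1966.

\bibitem[Joh02]{Joh02}
P.~T. Johnstone.
\newblock {\em Sketches of an Elephant: A Topos Theory Compendium}, volume~1.
\newblock Clarendon Press, 2002.

\bibitem[Moe88]{Moe88}
I.~Moerdijk.
\newblock The classifying topos of a continuous groupoid I.
\newblock {\em Transactions of the AMS}, 310:629--668, 1988.

\bibitem[Ng]{Ng}
M.~Ng.
\newblock The Archimedean place is a blurred interval at infinity.

\bibitem[Ng23a]{Ng23a}
M.~Ng.
\newblock {\em Adelic Geometry via Topos Theory}.
\newblock PhD thesis, University of Birmingham, 2023.

\bibitem[Ng23b]{Ng23b}
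M.~Ng.
\newblock Logical Berkovich geometry: a point-free perspective.
\newblock arXiv:2308.16472, 2023.

\bibitem[NV22]{NV22}
M.~Ng and S.~Vickers.
\newblock Point-free construction of real exponentiation.
\newblock {\em Logical Methods in Computer Science}, 2022.

\bibitem[NV23]{NV23}
M.~Ng and S.~Vickers.
\newblock A point-free look at Ostrowski's theorem and absolute values.
\newblock arXiv:2308.14758, 2023.

\bibitem[Poi10]{Poi10}
J.~Poineau.
\newblock La droite de Berkovich sur $\mathbf Z$.
\newblock {\em Ast\'erisque}, 334, 2010.

\bibitem[Rat16]{Rat16}
M.~Rathjen.
\newblock Remarks on Barr's theorem: proofs in geometric theories.
\newblock In D.~Probst and P.~Schuster, editors, {\em Concepts of Proof in Mathematics, Philosophy, and Computer Science}, pages 347--373. De Gruyter, 2016.

\end{thebibliography}

\end{document}
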